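\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\des}{des}
\newcommand{\symS}{\mathcal{S}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting preimages under iterated stack-sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $t$ we give a randomized algorithm that approximates the number of West-$t$-stack-sortable permutations of length $n$, and samples them almost uniformly, in time $n^{O(\sqrt n)}$. The algorithm can be run in polynomial time whenever this number is exponential in $n$ up to a polynomial factor. It rests on a bijection with closed walks on compositions whose parts are at most $t$. We also compare the iterated preimages of all pattern classes. As $t\to\infty$, the growth rate of the permutations that avoid $p$ after $t$ passes, divided by that of the West-$t$-stack-sortable permutations, tends to the number of descents of $p$.
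\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:in}

We write $\symS_n$ for the permutations of length $n$, and $\Av_n(P)$ for those that avoid every classical pattern in the set $P$. The stack-sort operator $S$ fixes the empty sequence and satisfies $S(LmR)=S(L)S(R)m$, where $m$ is the largest entry. A permutation $\pi$ is \emph{West-$t$-stack-sortable}, or \emph{$t$-sortable} for short, if $S^t(\pi)$ is increasing. Let $W_t(n)$ be the number of $t$-sortable permutations in $\symS_n$.

Knuth~\cite{K68} showed that $W_1(n)$ is a Catalan number, and Zeilberger~\cite{Z92} proved the product formula for $W_2(n)$ conjectured by West~\cite{W90}. Claesson and \'Ulfarsson~\cite{CU12} gave an algorithm describing $S^{-1}(\Av(p))$ by mesh patterns. They also described the $3$-sortable permutations by decorated patterns and asked for their enumeration. Defant~\cite{D20} found a polynomial-time recurrence for $W_3(n)$, whose asymptotics he then studied numerically with Elvey Price and Guttmann~\cite{DEG21}. For general $t$, Zhang~\cite{Z26} counts in polynomial time the $t$-sortable permutations that end in their least entry. For $t\geq4$ we know of no published algorithm that computes $W_t(n)$, or approximates it to within a constant factor, in subexponential time. The sets $S^{-1}(\Av(P))$ have been enumerated for various short patterns~\cite{BG14,D20b}.

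Direct sums of $t$-sortable permutations are $t$-sortable, so the growth rate
\[
\mu_t=\lim_{n\to\infty}W_t(n)^{1/n}=\sup_{n\ge1}W_t(n)^{1/n}
\]
exists. A $t$-sortable permutation avoids $23\dotsm(t+2)1$~\cite{W90}, and this pattern is Wilf-equivalent to a monotone one~\cite{BWX07}. This gives the well-known bound
\begin{equation}\label{eq:upper}
W_t(n)\leq (t+1)^{2n}.
\end{equation}

Our first result, Theorem~\ref{thm:algo}, is an algorithm that works for every fixed $t$. It estimates $W_t(n)$ to any given relative error, and produces an almost uniform $t$-sortable permutation, in time $n^{O(\sqrt n)}$. With another choice of parameters it does the same in polynomial time, provided that
\begin{equation}\label{eq:poly}
W_t(n)\geq \mu_t^n\,n^{-O(1)}.
\end{equation}
The value of $\mu_t$ need not be known. This falls short of an exact count, and we do not prove \eqref{eq:poly}. That bound holds for $t\leq2$ by the explicit formulas, and it agrees with the numerical analysis of $t=3$ in~\cite{DEG21}. The running time $n^{O(\sqrt n)}$ is unconditional.

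Our second result, Theorem~\ref{thm:classes}, covers the preimages of all pattern classes. If $d\geq1$ is the least number of descents of a pattern in $P$, then $S^{-t}(\Av(P))$ has lower and upper growth rates
\[
(d+o(1))\,\mu_t\qquad\text{as } t\to\infty .
\]
So although the growth rate of $\Av(P)$ is unknown for most $P$, after many passes only the integer $d$ matters to first order. Its role is like that of the chromatic number in the Erd\H{o}s--Stone theorem.

In Section~\ref{sec:codes} we encode $t$-sortable permutations as walks on compositions. In Section~\ref{sec:exchange} we show that the beginning of one walk can be joined to the end of another at a small cost. The algorithm is in Section~\ref{sec:algo}, and pattern classes are treated in Section~\ref{sec:classes}.

\section{Diagrams and codes}
\label{sec:codes}

\subsection{Stacks in series}

Fix $t\geq1$ and take stacks numbered $1,\dotsc,t$. To \emph{feed} a number $x$ to stack $j$, pop the entries smaller than $x$ one at a time, feeding each to stack $j+1$, and then push $x$. A number fed to stack $t+1$ is \emph{output}. To feed a sequence is to feed its entries to stack $1$. If we feed $\pi$ and then empty the stacks in turn, each into the next, the output is $S^t(\pi)$. A sequence of distinct numbers \emph{fits} if feeding it to empty stacks produces no output.

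The least entry of a sequence never causes a pop, and it is popped as soon as another entry reaches its stack. Deleting it therefore does not affect the moves of the other entries. In particular
\begin{equation}\label{eq:ratio}
W_t(n+1)\leq(n+1)W_t(n),
\end{equation}
and a sequence that fits still fits after its least entry is deleted. Prefixes of a sequence that fits also fit.

For an entry $x$ of $\pi$, let $\pi^x$ be the subsequence of entries that are larger than $x$ and to its left. The next lemma is a form of \cite[Theorem~1.5]{Z26}.

\begin{lemma}\label{lem:fits}
A permutation $\pi$ is $t$-sortable if and only if $\pi^x$ fits for every right-to-left minimum $x$.
\end{lemma}

\begin{proof}
The output is increasing if and only if each entry $x$ is output before all larger entries. To decide this for a given $x$ we may delete the entries smaller than $x$. If $\pi^x$ does not fit, a larger entry is output before $x$ is read. Suppose that $\pi^x$ fits. While $x$ is in stack $j$, it is the next entry to leave that stack, so the later stacks do not change. When it enters stack $j+1$ it pops nothing. Hence $x$ is output first.

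Thus $\pi$ is $t$-sortable if and only if every $\pi^x$ fits. If $x$ is not a right-to-left minimum, let $y$ be the least entry to its right. Then $\pi^x$ is obtained from $\pi^y$ by taking a prefix and deleting least entries, so it fits whenever $\pi^y$ does.
\end{proof}

\subsection{Diagrams and fillings}

After $3524$ has been fed to two stacks, the first holds $5,4$ and the second holds $3,2$. We record this as
\[
\begin{matrix}5&3\\4&2\end{matrix}
\]
with one column for each stack and the top of a stack at the foot of its column. Arrays of this kind were introduced by Zhang~\cite{Z26}.

\begin{definition}
A \emph{diagram} is a composition $\alpha=(\alpha_1,\dotsc,\alpha_r)$ with parts at most $t$, drawn as left-justified rows of cells from top to bottom. \emph{Column} $j$ consists of the $j$th cells of the rows of length at least $j$, and $h_j(\alpha)$ is the number of these cells. A \emph{filling} assigns distinct numbers to the cells so that they decrease along each row and down each column.
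\end{definition}

The following \emph{letters} act on diagrams.
\begin{itemize}
\item The \emph{deletion} $\ld_j$, for $1\leq j\leq t$, removes the lowest cell of column $j$. It is allowed if that cell exists and is last in its row. An empty row is discarded.
\item The \emph{insertion} $\lu_c$ is indexed by a sequence $c=(c_1,\dotsc,c_{k-1})$ with $1\leq k\leq t$ and $1\leq c_i\leq i$. It performs $\ld_{c_{k-1}},\dotsc,\ld_{c_1}$, in this order, and then adds a row of length $k$ at the bottom. It is allowed if these deletions are.
\item The letter $\lm$ does nothing and is always allowed.
\end{itemize}
Every insertion increases the number of cells by one. Words act from left to right. A word \emph{leads} from $\alpha$ to $\beta$ if its letters are allowed in turn, starting from $\alpha$, and the result is $\beta$. It then also leads from $\gamma\alpha$ to $\gamma\beta$, where $\gamma\alpha$ denotes $\alpha$ with the rows of a diagram $\gamma$ placed above it.

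\begin{lemma}\label{lem:insert}
Fix a diagram $\alpha$. There is a bijection between
\begin{enumerate}
\item pairs $(T,x)$, where $T$ is a filling of $\alpha$ and $x$ is a new number that can be fed to the columns of $T$ without output, and
\item pairs $(c,T')$, where $\lu_c$ is allowed on $\alpha$ and $T'$ is a filling of the resulting diagram.
\end{enumerate}
The columns of $T'$ are the contents of the stacks after $x$ has been fed.
\end{lemma}

\begin{proof}
Feed $x$, and let $Y_j$ be the set of numbers fed to stack $j$, so $Y_1=\{x\}$. Let $k\leq t$ be the last index with $Y_k\neq\emptyset$. For $j\leq k$ put $r_j=\max Y_j$, and let $E_j$ be the set of entries of column $j$ of $T$ that are smaller than $r_j$. By induction on $j$, the elements of $Y_j$ arrive in increasing order, only $r_j$ stays, and
\[
Y_{j+1}=(Y_j\setminus\{r_j\})\cup E_j .
\]
Hence $r_1>\dotsb>r_k$, the set $E=\bigcup_j E_j$ equals $\{r_2,\dotsc,r_k\}$, and $r_{i+1}$ comes from a column $c_i\leq i$.

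If $y\in E_j$, then the entries below $y$ in its column belong to $E_j$. A right neighbour of $y$ belongs to $E_{j+1}$, since it is smaller than $y\leq r_{j+1}$. So the elements of $E$ can be removed in increasing order by the allowed deletions $\ld_{c_{k-1}},\dotsc,\ld_{c_1}$. The entries that remain in column $j\le k$ exceed $r_j$. Adding the row $r_1\dotsm r_k$ therefore gives a filling $T'$.

Conversely, let $(c,T')$ be given, with bottom row $r_1\dotsm r_k$. The only possible preimage has $x=r_1$, and its $T$ is obtained by dropping that row and writing $r_{i+1}$ in the cell removed by $\ld_{c_i}$. To see that $T$ is a filling, let $a$ and $b$ be cells of $\alpha$, with $b$ the right neighbour of $a$ or below $a$ in its column. If neither is removed, their entries are in the correct order because they are so in $T'$. If $a$ is removed, then $b$ is removed earlier and receives a smaller number. If only $b$ is removed, by $\ld_{c_i}$, then $a$ lies in a column $j\leq c_i\leq i$, and its entry exceeds $r_j>r_{i+1}$.

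In column $j\leq k$ of $T$, the entries smaller than $r_j$ are exactly the restored ones. When we feed $r_1$ it follows by induction that
\[
Y_{j+1}=\{r_{i+1}: c_i\leq j\leq i\}.
\]
This set has maximum $r_{j+1}$ if $j<k$ and is empty if $j=k$. So $(T,r_1)$ is mapped to $(c,T')$.
\end{proof}

\subsection{The code of a permutation}

We now combine insertions and deletions, in the manner of oscillating tableaux~\cite{CDDSY07}.

\begin{definition}
A word is \emph{proper} if no insertion is immediately followed by a deletion. Its \emph{size} is the number of letters that are not deletions. A \emph{code} is a proper word that leads from the empty diagram $\emptyset$ to itself.
\end{definition}

Read a permutation $\pi$ from left to right, starting with the empty filling.
\begin{enumerate}
\item If the next entry is not a right-to-left minimum, insert it by Lemma~\ref{lem:insert} and write $\lu_c$.
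\item Otherwise write $\lm$. Then delete from the filling, least first, the entries that are smaller than all unread entries. Write $\ld_j$ for each entry deleted from column $j$.
\end{enumerate}

\begin{example}
Let $t=2$. The permutation $35241$ gives the word
\[
\lu_{()}\,\lu_{(1)}\,\lu_{()}\,\lu_{(1)}\,\lm\,\ld_2\,\ld_2\,\ld_1\,\ld_1 .
\]
The insertions produce the diagrams $(1)$, $(2)$, $(2,1)$ and $(2,2)$. For $3241$ the procedure fails, since feeding $4$ causes $2$ to be output.
\end{example}

\begin{theorem}\label{thm:code}
The procedure is a bijection from the $t$-sortable permutations of length $n$ to the codes of size $n$.
\end{theorem}

\begin{proof}
As long as there is no output, the entries of the filling form a subsequence of $\pi$ that fits, and the columns show the stacks after this subsequence has been fed. Both steps preserve this property. If $x$ is the next right-to-left minimum, then during the insertions before $x$ the subsequence is a prefix of $\pi^x$, and when $x$ is reached it equals $\pi^x$. By Lemma~\ref{lem:fits} the procedure succeeds exactly when $\pi$ is $t$-sortable, and it then produces a code of size $n$. The letters $\lm$ and the deletions dispose of the values $1,\dotsc,n$ in increasing order.

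Now take any code of size $n$. It has as many deletions as insertions, so $n$ of its letters are deletions or $\lm$. Give these the values $1,\dotsc,n$ from left to right. Read the code backwards, starting with the empty filling, and write a permutation from right to left. At a deletion, put its value in the restored cell. This gives a filling, as the value is smaller than all those present. At $\lm$, write its value. At an insertion, invert Lemma~\ref{lem:insert} and write $x$. This undoes the procedure, which is therefore injective.

For surjectivity, consider the permutation just written. An entry written at an insertion has the value of a later deletion. Hence the entries written at the letters $\lm$ are right-to-left minima. Since the code is proper, there is an $\lm$ between any insertion and any later deletion, so there are no other right-to-left minima. Finally, the deletions directly after an $\lm$ remove exactly those entries that are smaller than the value of the next $\lm$, or all entries if there is none. The procedure thus returns the given code.
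\end{proof}

\section{Joining parts of different codes}
\label{sec:exchange}

The diagrams $(2,1)$ and $(1,2)$ have the same column lengths, but the word $\ld_1\ld_2\ld_1$ is allowed only on the first. So column lengths do not determine how a word can be continued. We can, however, place a spare row above the second diagram and make one extra deletion:
\[
(2,1,2)\xrightarrow{\ \ld_2\ }(2,1,1).
\]
Now $\ld_1\ld_2\ld_1$ is allowed. We show that such a repair is always possible, and that it is cheap when the two diagrams are roughly alike.

For $r\geq0$, let $f_j^\alpha(r)$ be the number of cells with a right neighbour among the lowest $r$ cells of column $j$. If $r>h_j(\alpha)$ we use the whole column. These neighbours are the lowest $f_j^\alpha(r)$ cells of column $j+1$. The function $f_j^\alpha$ increases by $0$ or $1$ at each step, and $f_t^\alpha=0$. We have the following rules.
\begin{itemize}
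\item The deletion $\ld_j$ is allowed if and only if $h_j\geq1$ and $f_j(1)=0$. It replaces $f_j(r)$ by $f_j(r+1)$ and, if $j>1$, it replaces $f_{j-1}(r)$ by $\max(f_{j-1}(r)-1,0)$.
\item For $r\geq1$, adding a row of length $k$ replaces $f_j(r)$ by $f_j(r-1)+1$ if $j<k$, and by $f_j(r-1)$ if $j=k$.
\end{itemize}
In each case the other functions are unchanged.

\begin{lemma}\label{lem:simulate}
Suppose that $h_j(\gamma)\geq h_j(\alpha)$ for all $j$, and that $f_j^\gamma(r)\leq f_j^\alpha(r)$ for all $j$ and all $r\leq h_j(\alpha)$. Then every word allowed on $\alpha$ is allowed on $\gamma$.
\end{lemma}

\begin{proof}
By the rules above, a deletion allowed on $\alpha$ is allowed on $\gamma$. The hypotheses are preserved when the same deletion is made in both diagrams, or the same row is added to both.
\end{proof}

Call $\alpha$ and $\beta$ \emph{$L$-close} if they have the same column lengths and $|f_j^\alpha(r)-f_j^\beta(r)|\leq L$ for all $j$ and $r$. For a positive integer $L$ put
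\[
s(L)=t(t-1)L+1 .
\]

\begin{lemma}\label{lem:repair}
There are words $a,b,e$, depending only on $t$ and $L$ and of total size $s(L)$, with the following property. Let $w$ be a proper word leading from $\emptyset$ to $\beta$, and let $v$ be a proper word leading from $\alpha$ to $\emptyset$. If $\alpha$ and $\beta$ are $L$-close, then $awbve$ is a code.
\end{lemma}

\begin{proof}
Put $R=(t-1)L$ and $b_j=(j-1)L$, and define
\begin{align*}
a&=\bigl(\lu_{()}\,\lu_{(1)}\,\lu_{(1,2)}\dotsm\lu_{(1,\dotsc,t-1)}\bigr)^R,\\
b&=\lm\,\ld_t^{\,b_t}\dotsm\ld_1^{\,b_1},\\
e&=\ld_t^{\,R-b_t}\dotsm\ld_1^{\,R-b_1}.
\end{align*}
Their total size is $tR+1=s(L)$. The word $w$ cannot begin with a deletion and $v$ cannot end with an insertion, so $awbve$ is proper.

The word $a$ builds $R$ rows of length $t$, and $aw$ leads to $\beta$ with these rows above it. Let $f_j$ be the functions of this diagram. They agree with $f_j^\beta$ for $r\leq h_j(\beta)$. Every column has at least $R\geq b_j$ cells, so $\ld_t^{\,b_t}$ is allowed. Let $j<t$. After $b_{j+1}$ deletions from column $j+1$, the function $f_j$ has become $\max(f_j-b_{j+1},0)$. This vanishes at $b_j$, because $f_j(b_j)\leq b_j\leq b_{j+1}$. Hence $\ld_j^{\,b_j}$ is allowed.

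Let $\gamma$ be the diagram reached by $awb$. Then $h_j(\gamma)=h_j(\alpha)+R-b_j\geq h_j(\alpha)$. For $j<t$ and $r\leq h_j(\alpha)$,
\[
f_j^\gamma(r)=\max\bigl(f_j(r+b_j)-b_{j+1},0\bigr)\leq\max\bigl(f_j^\beta(r)-L,0\bigr)\leq f_j^\alpha(r).
\]
By Lemma~\ref{lem:simulate}, $v$ is allowed on $\gamma$. It leaves $R-b_j$ cells in column $j$. The word $e$ now removes whole columns from right to left, which is always allowed.
\end{proof}

\begin{proposition}\label{prop:product}
Let $\mathcal A$ be a set of proper words that are allowed on $\emptyset$ and have a common length and a common size. Let $\mathcal B$ be a set of proper words of a common size that lead from a diagram $\alpha$ to $\emptyset$. Let the two sizes have sum $n\ge1$.
\begin{enumerate}
\item If every word in $\mathcal A$ leads to a diagram that is $L$-close to $\alpha$, then $|\mathcal A|\,|\mathcal B|\leq (n+s(L))^{s(L)}\,W_t(n)$.
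\item If every word in $\mathcal A$ leads to a diagram with the same column lengths as $\alpha$, then $|\mathcal A|\,|\mathcal B|\leq\mu_t^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $(w,v)\mapsto awbve$ is an injection into the codes of size $n+s(L)$. Apply Theorem~\ref{thm:code} and \eqref{eq:ratio}.

In the second case take $w_1,\dotsc,w_q\in\mathcal A$, leading to $\beta_1,\dotsc,\beta_q$, and $v_1,\dotsc,v_q\in\mathcal B$. The word $w=w_1\dotsm w_q$ is proper and leads from $\emptyset$ to $\beta_1\dotsm\beta_q$. The word $v=v_1\dotsm v_q$ is proper and leads from $\alpha\dotsm\alpha$, with $q$ factors, to $\emptyset$. The functions $f_j$ of these two diagrams agree at all multiples of $h_j(\alpha)\leq n$. The diagrams are therefore $n$-close, whatever the value of $q$.

The words $w_i$ can be recovered from $w$, as they have a common length. The words $v_i$ can be recovered from $v$, because no word in $\mathcal B$ is a prefix of another: the additional letters would be deletions from $\emptyset$. Lemma~\ref{lem:repair} now gives
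\[
\bigl(|\mathcal A|\,|\mathcal B|\bigr)^q\leq W_t(qn+s(n))\leq\mu_t^{\,qn+s(n)} .
\]
Take $q$th roots and let $q\to\infty$.
\end{proof}

\section{An algorithm}
\label{sec:algo}

Fix $n\geq1$. A \emph{partial code} is a proper word of size at most $n$ that is allowed on $\emptyset$. It has length at most $2n$, and the diagram it leads to has at most $n$ cells. A code of size $n$ cannot be extended to a longer partial code.

Given a positive integer $L$, the \emph{type} of a partial code consists of its length, its size, the column lengths $h_j$ of its diagram, and the values $f_j(r)$ at the positive multiples $r\leq h_j$ of $L$. Partial codes of the same type have $L$-close diagrams. The number of types is at most
\[
\Theta=(2n+1)(n+1)^{t+1+\lfloor n/L\rfloor}.
\]

We grow partial codes one letter at a time and keep only $K$ weighted samples of each type. This is Chen's stratified sampling~\cite{C92}, which refines Knuth's estimator for the size of a search tree~\cite{K75}. The estimator is always unbiased, but in general it can need exponentially many samples. Proposition~\ref{prop:product} is what controls it here. Randall and Sinclair~\cite{RS00} gave algorithms for self-avoiding walks whose polynomial running time also depends on a polynomial correction to exponential growth.

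\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\begin{algorithm}[ht]
\caption{$\mathsf{GrowAndResample}$}
\label{algo:grow}
\begin{algorithmic}[1]
\REQUIRE positive integers $n$, $L$, $K$
\STATE pool $:=$ the list containing the empty word, with weight $1$
\STATE found $:=$ the empty list
\FOR{$\ell=1,\dotsc,2n$}
  \STATE replace each word in pool by all partial codes that extend it by one letter, each inheriting its weight
  \FOR{each type $\theta$ present in pool}
    \STATE $\Omega_\theta:=$ the total weight of the words of type $\theta$ in pool
    \STATE draw $K$ of these words independently, with probabilities proportional to their weights
    \STATE replace the words of type $\theta$ by the $K$ draws, each with weight $\Omega_\theta/K$
  \ENDFOR
  \STATE move the codes of size $n$ from pool to found
\ENDFOR
\RETURN the total weight $Z$ of found, and a member of found drawn with probability proportional to its weight
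\end{algorithmic}
\end{algorithm}

If the list found is empty, the algorithm returns $Z=0$ and the code $\lm^n$. We set $\Omega_\theta=0$ for the types that never appear.

Let $N(w)$ be the number of codes of size $n$ that begin with $w$. For a type $\theta$, let $A_\theta$ be the number of partial codes of that type, and let $M_\theta$ be the largest value of $N$ among them.

\begin{lemma}\label{lem:types}
For every type $\theta$,
\[
A_\theta M_\theta\leq\min\bigl\{(n+s(L))^{s(L)}\,W_t(n),\ \mu_t^n\bigr\}.
\]
\end{lemma}

\begin{proof}
Choose $w$ of type $\theta$ with $N(w)=M_\theta$. In Proposition~\ref{prop:product}, let $\mathcal A$ be the set of partial codes of type $\theta$, and let $\mathcal B$ be the set of words $v$ for which $wv$ is a code of size $n$.
\end{proof}

\begin{proposition}\label{prop:accuracy}
Let $0<\eps<1$. Suppose that $A_\theta M_\theta\leq G\,W_t(n)$ for all $\theta$, and that $K\geq8\Theta^2G^2/\eps^5$. Then
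\[
\Pr\bigl(|Z-W_t(n)|\leq\eps W_t(n)\bigr)\geq1-\eps,
\]
and the law of the returned code is within total variation distance $3\eps$ of the uniform law on codes of size $n$.
\end{proposition}

\begin{proof}
Write $W=W_t(n)$. Lines 7 and 8 preserve the expected total weight of each word. By induction, every partial code of length $\ell$ has expected total weight $1$ in round $\ell$, both before and after these lines. Hence $\mathbb E\,\Omega_\theta=A_\theta$. Put
\[
V=\sum_\theta\Omega_\theta M_\theta,\qquad V_0=2\Theta GW/\eps .
\]
Then $\mathbb EV\leq\Theta GW$, and $\Pr(V>V_0)\leq\eps/2$ by Markov's inequality.

Let $X_\ell$ be the sum, over the members $w$ of both lists after round $\ell$, of the weight of $w$ times $N(w)$. Then $X_0=W$ and $X_{2n}=Z$. Lines 4 and 10 do not change this sum, so $(X_\ell)$ is a martingale. The numbers $\Omega_\theta$ for types of length $\ell$ are determined by the earlier rounds. Given those rounds, the draws in round $\ell$ are independent, so the conditional variance of $X_\ell$ is at most
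\[
\frac1K\sum_{\theta\text{ of length }\ell}(\Omega_\theta M_\theta)^2 .
\]
Stop the martingale just before the first round in which the running sum of the terms $\Omega_\theta M_\theta$ would exceed $V_0$. The stopped martingale has variance at most $V_0^2/K\leq\eps^3W^2/2$. By Chebyshev's inequality, its final value differs from $W$ by more than $\eps W$ with probability at most $\eps/2$. This final value equals $Z$ when $V\leq V_0$, which proves the first claim.

Let $H$ be the event $|Z-W|\leq\eps W$. For a code $w$ of size $n$, let $\omega(w)$ be its total weight in the list found. The probability that $w$ is returned is at least
\[
q(w)=\frac{\mathbb E[\omega(w)\mathbf 1_H]}{(1+\eps)W},
\]
and $q(w)\leq1/W$ because $\mathbb E\,\omega(w)=1$. The total variation distance is therefore at most
\[
1-\sum_wq(w)=1-\frac{\mathbb E[Z\mathbf 1_H]}{(1+\eps)W}\leq1-\frac{(1-\eps)^2}{1+\eps}\leq3\eps .\qedhere
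\]
\end{proof}

As usual, we assume that a uniform random integer in a given range can be drawn in time polynomial in its number of digits.

\begin{theorem}\label{thm:algo}
Fix $t\geq1$. There is a randomized algorithm that, given $n\geq2$ and $0<\eps<1$, returns a number $Z$ and a West-$t$-stack-sortable permutation of length $n$. With probability at least $1-\eps$ we have
\[
(1-\eps)W_t(n)\leq Z\leq(1+\eps)W_t(n),
\]
and the law of the permutation is within total variation distance $3\eps$ of uniform.
\begin{enumerate}
\item The algorithm can be run in time $n^{O(\sqrt n)}\eps^{-O(1)}$.
\item Given any $G\geq\mu_t^n/W_t(n)$, it can be run in time $(nG/\eps)^{O(1)}$. In particular, the time is polynomial in $n$ and $1/\eps$ if \eqref{eq:poly} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim take $L=\lceil\sqrt n\,\rceil$ and $G=(n+s(L))^{s(L)}$. Then both $\Theta$ and $G$ are $n^{O(\sqrt n)}$. For the second take $L=n+1$, so that $\Theta=n^{O(1)}$. In both cases run Algorithm~\ref{algo:grow} with $K=\lceil8\Theta^2G^2/\eps^5\rceil$, and decode the result by Theorem~\ref{thm:code}. Lemma~\ref{lem:types} and Proposition~\ref{prop:accuracy} give the accuracy.

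The alphabet is finite, so the lists hold $O(\Theta K)$ words. The weights in round $\ell$ are integer multiples of $K^{-\ell}$ and are at most exponential in $\ell$. The running time is thus polynomial in $n$, $\Theta$ and $K$.
\end{proof}

\section{Preimages of pattern classes}
\label{sec:classes}

We now replace $\Av(21)$ by an arbitrary class. There are two ideas. For large $t$, outputs with many ascending runs contribute little to the preimage. Among permutations with few ascending runs, the number that avoid $p$ is governed by $\des(p)$, the number of descents of $p$.

\subsection{Trees and traces}

The \emph{decreasing tree} of a sequence $LmR$, with largest entry $m$, has root $m$ and the decreasing trees of $L$ and $R$ as its left and right subtrees. The underlying unlabelled binary tree is the \emph{shape} of the sequence. Reading the decreasing tree of $\pi$ in inorder gives $\pi$, and reading it in postorder gives $S(\pi)$.

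The \emph{trace} of $\pi$ is the list $(\tau_1,\dotsc,\tau_t)$, where $\tau_j$ is the shape of $S^{j-1}(\pi)$. A permutation is determined by its trace together with $S^t(\pi)$. The next lemma uses the fact that stack-sorting preimages are governed by a tree shape, an idea that goes back to Bousquet-M\'elou~\cite{BM00}.

\begin{lemma}\label{lem:trace}
Let $(\tau_1,\dotsc,\tau_t)$ be the trace of some $\pi\in\symS_n$, and let $\rho\in\symS_n$ have shape $\tau_t$. Then exactly one $\pi'\in\symS_n$ has this trace and satisfies $S^{t-1}(\pi')=\rho$. In particular, there are exactly $W_t(n)$ traces of permutations in $\symS_n$.
\end{lemma}

\begin{proof}
Let $j<t$, let $\sigma$ have shape $\tau_{j+1}$, and label $\tau_j$ in postorder by $\sigma$. Each subtree of $\tau_j$ occupies an interval of positions. The labelling is decreasing if and only if, in each of these intervals, the largest entry of $\sigma$ is last. This holds for $S^j(\pi)$. The position of the largest entry in an interval depends only on the shape, since it is the nearest common ancestor of the two ends. So it holds for $\sigma$ too, and $\sigma$ has exactly one preimage of shape $\tau_j$. Apply this for $j=t-1,\dotsc,1$.

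Exactly one $\rho$ of shape $\tau_t$ has $S(\rho)$ increasing. Each trace therefore belongs to exactly one $t$-sortable permutation.
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $\delta>0$. At most $e^t\,(4e\,t^{2-\delta})^n$ traces of permutations in $\symS_n$ have a last tree with $\delta n$ or more leaves.
\end{lemma}

\begin{proof}
Take such a trace. Cut the postorder of $\tau_t$ into $\lceil n/t\rceil$ consecutive blocks of at most $t$ nodes, and assign successive intervals of values to the blocks. Within a block, give the smallest values to the leaves in any order, and label the other nodes increasingly in postorder. Every such labelling is decreasing. If block $i$ has $\ell_i$ leaves, then the inequality $\ell!\geq t^\ell e^{-t}$ shows that the number of labellings is
\[
\prod_i\ell_i!\geq t^{\delta n}e^{-n-t}.
\]
By Lemma~\ref{lem:trace}, each labelling gives a different permutation $\pi'$ with the given trace. Moreover $S^t(\pi')$ is a direct sum of permutations of length at most $t$, so $t-1$ further passes sort it. Thus $\pi'$ is $(2t-1)$-sortable. By \eqref{eq:upper} there are at most $(2t)^{2n}$ such permutations in all.
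\end{proof}

To use this bound we need a rough lower bound on $\mu_t$.

\begin{lemma}\label{lem:lower}
We have $\mu_t\geq t^2/(2e)$.
\end{lemma}

\begin{proof}
Insert all entries of a permutation in $\symS_{t-1}$ into the empty filling. There are too few entries for an output to occur. By Lemma~\ref{lem:insert}, the resulting word and filling determine the permutation. Let $c_i$ be the column of the $i$th largest entry of the filling. Then $c_i\leq i$, the letter $\lu_c$ leads to the diagram $(t)$, and $c$ determines the filling. So at least $(t-1)!$ words of $t$ insertions lead from $\emptyset$ to $(t)$.

Concatenate $m$ such words, append $\lm$, and delete the cells of the resulting rectangle. The allowed orders of deletion correspond to standard Young tableaux. By the hook length formula there are at least $(tm)!/(m+t)!^{\,t}$ of them. Hence
\[
W_t(tm+1)\geq(t-1)!^{\,m}\,\frac{(tm)!}{(m+t)!^{\,t}} .
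\]
Letting $m\to\infty$ gives $\mu_t\geq t\,(t-1)!^{1/t}\geq t^2/(2e)$.
\end{proof}

\subsection{Avoiders with few runs}

We use the theorem of Marcus and Tardos~\cite{MT04} together with its counting consequences, which are derived there following Klazar. For every pattern $p$ there is a constant $C$ such that, for all $N$,
\begin{itemize}
\item an $N\times N$ zero-one matrix avoiding the permutation matrix of $p$ has at most $CN$ ones;
\item there are at most $C^N$ such matrices, and in particular $|\Av_N(p)|\leq C^N$.
\end{itemize}

\begin{proposition}\label{prop:runs}
Let $d=\des(p)\geq1$ and $\eps>0$. There is an integer $B$ such that, for all large $n$, at most $(d+\eps)^n$ permutations in $\Av_n(p)$ have $n/B$ or fewer ascending runs.
\end{proposition}

\begin{proof}
Let $p$ have length $k$. We will choose integers $J\geq3$ and $B$. Let $\sigma\in\Av_n(p)$ have at most $n/B$ ascending runs, numbered from left to right. Cut the values into $N=\lceil n/B\rceil$ intervals of length at most $B$. For each interval form a word by listing, for its values in increasing order, the runs that contain them. These words determine $\sigma$.

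The $N\times N$ matrix recording which runs meet which intervals avoids $p$. So there are at most $C^N$ choices for it, and if interval $i$ meets $J_i$ runs then $\sum_iJ_i\leq CN$. Fix this matrix.

If $J_i>J$, then the word of interval $i$ can be chosen in at most $J_i^B\leq J^{BJ_i/J}$ ways, because $(\log x)/x$ decreases for $x\geq3$. Together, these intervals contribute a factor of at most $J^{BCN/J}$.

For $J_i\leq J$ we need a crude form of an estimate of Br\"and\'en and Mansour~\cite{BrM05}. Cut the word from the left into shortest factors with $d+1$ distinct letters, leaving a remainder with at most $d$ distinct letters. No $k$ of the factors have the same set of $d+1$ letters. Indeed, if they did, then for each $x\le k$ we could choose from the $x$th of them an occurrence of the $y$th smallest letter, where $x$ lies in the $y$th ascending run of $p$. The chosen values would form an occurrence of $p$ in $\sigma$.

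There are thus at most $F=kJ^{d+1}$ pieces. A piece is specified by its length, its last letter, a list of $d$ letters, and a choice from this list at each other position. So there are at most $D\,d^B$ choices for the word, where $D=((B+1)J^{d+1})^F$.

Altogether there are at most $(CD\,d^BJ^{BC/J})^N$ permutations $\sigma$. As $n\to\infty$, the $n$th root of this bound tends to
\[
d\,J^{C/J}\,(CD)^{1/B}.
\]
This is less than $d+\eps$ if we first take $J$ large and then take $B$ large.
\end{proof}

\subsection{The growth rate of an iterated preimage}

A binary tree with $n$ nodes has a branch with more than $\log_2n$ nodes, so $S(\pi)$ has an increasing subsequence of that length. If $P$ contains an increasing pattern, then $S^{-t}(\Av(P))$ is therefore finite. The following theorem covers all other proper classes.

\begin{theorem}\label{thm:classes}
Let $P$ be a nonempty set of classical patterns, and suppose that $d=\min_{p\in P}\des(p)\geq1$. Put $a_t(n)=|S^{-t}(\Av_n(P))|$. For every $\eps>0$ and all sufficiently large $t$,
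\[
d\,\mu_t\leq\liminf_{n\to\infty}a_t(n)^{1/n}\leq\limsup_{n\to\infty}a_t(n)^{1/n}\leq(d+\eps)\,\mu_t .
\]
The first inequality holds for all $t\geq1$.
\end{theorem}

\begin{proof}
For the lower bound write $n=d(m+t)+r$ with $0\leq r<d$. Distribute the values $1,\dotsc,dm$ among $t$-sortable sequences $\pi_1,\dotsc,\pi_d$ of length $m$. Arrange the larger values into fixed increasing sequences $X_1,\dotsc,X_d$ of length $t$ and $Y$ of length $r$, with every entry of $X_i$ larger than every entry of $X_{i+1}$. Put
\[
\pi=\pi_1X_1\,\pi_2X_2\dotsm\pi_dX_d\,Y .
\]
During one pass, the last entry of each $X_i$ stays on the stack until $X_d$ has been read. These entries are then merged with $Y$. Hence
\[
S(\pi)=S(\pi_1)X_1'\dotsm S(\pi_d)X_d'\,Y',
\]
where $X_i'$ is $X_i$ without its last entry and $Y'$ is increasing. After $t$ passes we have $S^t(\pi_1)\dotsm S^t(\pi_d)$ followed by the larger values in increasing order. This permutation has at most $d-1$ descents, and so do all its patterns. It therefore avoids $P$. Thus
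\[
a_t(n)\geq\frac{(dm)!}{m!^{\,d}}\,W_t(m)^d,
\]
and the $n$th root of the right side tends to $d\mu_t$.

For the upper bound choose $p\in P$ with $d$ descents, and take $B$ from Proposition~\ref{prop:runs}. Neither $B$ nor the constant $C$ depends on $t$. We count the permutations $\pi$ by their traces and their images $S^t(\pi)\in\Av_n(p)$. In postorder, a node that is not a leaf comes directly after one of its children, which is smaller. So every ascending run of $S^t(\pi)$ begins at a leaf of $\tau_t$.

If $\tau_t$ has at most $n/B$ leaves, we apply Lemma~\ref{lem:trace} and Proposition~\ref{prop:runs}. Otherwise we apply Lemma~\ref{lem:leaves} and $|\Av_n(p)|\leq C^n$. For large $n$ this gives
\[
a_t(n)\leq(d+\eps)^n\,W_t(n)+e^t\bigl(4eC\,t^{2-1/B}\bigr)^n .
\]
By Lemma~\ref{lem:lower} we have $4eC\,t^{2-1/B}\leq\mu_t$ for all large $t$, and the result follows.
\end{proof}

\begin{example}
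The class $\Av(1324)$ has a larger growth rate than $\Av(321)$. But $1324$ has one descent and $321$ has two. For large $t$ the order is therefore reversed, and the growth rate of $S^{-t}(\Av(321))$ is about twice that of $S^{-t}(\Av(1324))$.
\end{example}

\section{Open problems}
\label{sec:op}

Does \eqref{eq:poly} hold for every $t$? By Theorem~\ref{thm:algo}, this would give polynomial-time approximate counting and sampling for any fixed number of passes. By Proposition~\ref{prop:accuracy} it would suffice to show that $A_\theta M_\theta\leq n^{O(1)}W_t(n)$ when $L=n+1$. We do not know whether $W_4(n)$ can be computed exactly in polynomial time.

Can Algorithm~\ref{algo:grow} be adapted to $S^{-t}(\Av(p))$ for general patterns $p$? Finally, the proof of Theorem~\ref{thm:classes} uses that classical avoidance is preserved when entries are deleted. Is there an analogous theorem for the mesh patterns whose avoiders are at most exponentially many?

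\end{document}
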